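# A MAX-MIN FORMULA FOR THE CAPACITY RELATIVE TO A MONOTONE OPERATOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Au=-\operatorname{div}\big(a(x,Du)\big)$ be a monotone operator on $W^{1,p}(\mathbf R^n)$, $1<p<+\infty$, with $a(x,0)=0$. We show that the capacity $C_A(E,F)$ of Dal Maso and Skrypnik is the maximum, over all $u$ with $0\le u\le1$, of the infimum of $\langle Au,\varphi\rangle$ over the functions $\varphi\ge 1_E$ which vanish outside $F$. This gives a short proof of their theorem on the monotonicity, countable subadditivity, and continuity of $C_A$, for arbitrary bounded sets and without strict monotonicity of $A$.

## Introduction

Fix $1<p<+\infty$ and consider on $W^{1,p}(\mathbf R^n)$ the operator

$$Au=-\operatorname{div}\big(a(x,Du)\big),\tag{0.1}$$

where $a(x,\cdot)$ is monotone, coercive, of growth $p-1$, and vanishes at the origin (conditions (1.1)–(1.4)). Given a compact subset $E$ of a bounded open set $F$, one solves the problem

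$$Av=0\ \text{ in } F\setminus E,\qquad v=1\ \text{ on }\partial E,\qquad v=0\ \text{ on }\partial F,\tag{0.2}$$

and calls $C_A(E,F)=\int_{F\setminus E}\big(a(x,Dv),Dv\big)\,dx$ the capacity of $E$ in $F$ relative to $A$. Dal Maso and Skrypnik [5] defined this quantity for all pairs of bounded sets and established its basic properties. Capacities of this kind describe the limits of Dirichlet problems in perforated domains (see [6]).

Our aim is to give a short proof of the theorem of [5], under the same hypotheses. The number $C_A(E,F)$ does not depend on the solution chosen in (0.2) (Proposition 2.4). It increases with $E$, decreases with $F$ (Theorem 3.1), and is countably subadditive in $E$ (Theorem 4.1). It passes to the limit when $E$ increases or $F$ decreases along an arbitrary sequence (Theorem 3.3). Under a finiteness assumption, it also passes to the limit when $E$ decreases through quasi closed sets or $F$ increases through quasi open sets (Theorem 3.4). For Borel sets it is the supremum of $C_A(K,U)$ over compact $K\subset E$ and bounded open $U\supset F$ (Theorem 4.2). If the boundary value $1$ is replaced by $s$, the resulting capacity divided by $s$ is continuous and increasing in $s$ (Theorem 5.2).

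For the $p$-Laplacian, monotonicity and subadditivity come from the Dirichlet principle, which is not available for (0.1). The linear case, introduced in [13], is treated in [4] by means of the adjoint operator; for variational formulas in the linear non-symmetric case see [10]. The proof in [5] constructs maximal and minimal solutions, proves a comparison principle for them, represents $Av$ as the difference of two measures, and compares these measures on quasi open sets. Subadditivity is then reduced to the case of disjoint compact sets by two approximations. We know of no other proof in this generality. (An extension of the notion to pseudomonotone operators is given in [3], which we have not been able to consult.)

We replace all these steps by the formula

$$C_A(E,F)=\max_{0\le u\le1}\ \inf\big\{\langle Au,\varphi\rangle:\ \varphi\ge1_E,\ \ \varphi=0\text{ outside }F\big\}\tag{0.3}$$

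(Theorem 2.6). The range of $u$ does not depend on $E$ or $F$, and the expression to be minimized is linear in $\varphi$. Monotonicity therefore amounts to an inclusion between classes of test functions, and subadditivity is obtained by adding two test functions. Each of the two inequalities in (0.3) is proved with a single truncation (Lemmas 2.2 and 2.3). The continuity statements all follow from one application of Minty's argument. The auxiliary results of [5] on extremal solutions and capacitary distributions are neither used nor reproved.

Formula (0.3) appears to be new for these operators, but its ingredients have a history. For $A=-\Delta$ and $E$ compact in an open set $F$, it reduces to the classical description of capacity as the largest mass given to $E$ by a superharmonic function with values in $[0,1]$. Bedford and Taylor [1] took such a supremum as the definition of a nonlinear capacity; see also [14] for related potential theory of quasilinear operators. The construction of potentials by variational inequalities goes back to [13]. Testing with a steep truncation of the difference of two functions is a standard device of the $L^1$ theory [2], and it occurs in [5], Lemma 2.5 and Theorem 6.11. Minty's argument [11] is also used in [5], and our Lemma 3.2 is a variant of Mosco's stability theorem [12].

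## 1. Notation and preliminary results

*Sobolev functions and $p$-capacity.* We write $W=W^{1,p}(\mathbf R^n)$, $W'$ for its dual, $q=p/(p-1)$, $B^c=\mathbf R^n\setminus B$, and $1_B$ for the characteristic function of $B$. The word "increasing" is meant in the weak sense. The truncation to $[0,1]$ is denoted by

$$T(r)=\min\{\max\{r,0\},1\}.$$

For $\Omega$ bounded and open and $B\subset\Omega$, let $C_p(B,\Omega)$ be the infimum of $\int_\Omega|Dz|^p\,dx$ over the functions $z\in W^{1,p}_0(\Omega)$ with $z\ge1$ a.e. in a neighbourhood of $B$. A set $N$ is *null* if $C_p(N\cap\Omega,\Omega)=0$ for all such $\Omega$, and *q.e.* means outside a null set.

A function is *quasi continuous* if, for all $\Omega$ and $\varepsilon>0$, its restriction to $\Omega\setminus N$ is continuous for some $N\subset\Omega$ with $C_p(N,\Omega)<\varepsilon$. A set $U$ is *quasi open* if, for all $\Omega$ and $\varepsilon>0$, some open set $V$ satisfies $C_p((U\triangle V)\cap\Omega,\Omega)<\varepsilon$. Complements of quasi open sets are *quasi closed*.

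We use the following textbook facts ([8], Chapters 1, 2, and 4).

**(a)** The function $C_p(\cdot,\Omega)$ is increasing and countably subadditive, and its value on a set is the infimum of its values on the open supersets in $\Omega$. By Choquet's theorem, a Borel set is null if all its compact subsets are null.

**(b)** Each $u\in W$ has a quasi continuous Borel representative, unique up to null sets, and we always use it. An inequality between such functions which holds a.e. in an open set holds q.e. there. Strong convergence in $W$ implies q.e. convergence of a subsequence.

**(c)** If $u\in W$, then $Du=0$ a.e. in every level set $\{u=c\}$. Moreover $T(u)\in W$ and $D(T(u))=1_{\{0<u<1\}}Du$ a.e. The map $u\mapsto u^+$ is continuous on $W$.

For an arbitrary set $B$ we put $W_0^{1,p}(B)=\{u\in W: u=0\text{ q.e. in }B^c\}$. By (b) this is a closed subspace of $W$.

The next lemma is needed only for Theorem 3.4. It is Lemma 1.2 of [5] for bounded sets. We include a direct proof, based on a compactness argument of Fuglede [7].

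**Lemma 1.1.** *If a bounded set $B$ is covered by an increasing sequence $(U_j)$ of quasi open sets, then the union of the spaces $W^{1,p}_0(B\cap U_j)$ is dense in $W^{1,p}_0(B)$.*

*Proof.* The union is a linear space, so by truncation it suffices to approximate a function $w\in W_0^{1,p}(B)$ with $0\le w\le1$. We may suppose that $w=0$ at every point of $B^c$. Fix an open ball $\Omega\supset\overline B$ and $\delta>0$. By (a) there is an open set $G\subset\Omega$, with $C_p(G,\Omega)<\delta$, such that $w$ is continuous on $\Omega\setminus G$ and every $U_j\cap(\Omega\setminus G)$ is relatively open in $\Omega\setminus G$. The sets

$$K_j=\{x\in\overline B\setminus G: w(x)\ge\delta\}\setminus U_j$$

are compact and decreasing. They lie in $B$, so their intersection is empty. Hence $K_j=\emptyset$ for some $j$.

Choose $z_\delta\in W^{1,p}_0(\Omega)$ with $z_\delta\ge0$, $z_\delta\ge1$ in $G$, and $\int_\Omega|Dz_\delta|^p\,dx<\delta$. The function $w_\delta=\big((w-\delta)^+-z_\delta\big)^+$ vanishes q.e. in $G\cup\{w<\delta\}$. Since $K_j=\emptyset$, this set contains $(B\cap U_j)^c$, so $w_\delta\in W_0^{1,p}(B\cap U_j)$. As $\delta\to0$ we have $z_\delta\to0$ and $(w-\delta)^+\to w$ in $W$, hence $w_\delta\to w$ by (c). ∎

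*The operator.* The function $a\colon\mathbf R^n\times\mathbf R^n\to\mathbf R^n$ is measurable in $x$ and continuous in $\xi$. For a.e. $x$ and all $\xi,\eta$ it satisfies

$$a(x,0)=0,\tag{1.1}$$

$$\big(a(x,\xi)-a(x,\eta),\xi-\eta\big)\ge0,\tag{1.2}$$

$$\big(a(x,\xi),\xi\big)\ge c_1|\xi|^p-b_1(x),\tag{1.3}$$

$$|a(x,\xi)|\le c_2|\xi|^{p-1}+b_2(x),\tag{1.4}$$

with $c_1,c_2>0$, $b_1\in L^1(\mathbf R^n)$, and $b_2\in L^q(\mathbf R^n)$. By (1.1) and (1.2) we have $\big(a(x,\xi),\xi\big)\ge0$. The operator $A\colon W\to W'$ defined by

$$\langle Au,\varphi\rangle=\int_{\mathbf R^n}\big(a(x,Du),D\varphi\big)\,dx$$

is monotone and continuous, and $\|Au\|_{W'}\le c_2\|u\|_W^{p-1}+\|b_2\|_{L^q}$. By (1.3) and Poincaré's inequality, for each bounded set $F$ there is $c>0$ such that

$$\langle Au,u\rangle\ge c\,\|u\|_W^p-\|b_1\|_{L^1}\qquad\forall u\in W_0^{1,p}(F).\tag{1.5}$$

We use the classical existence theorem for variational inequalities ([9], Chapter III, Section 1). Let $A$ be a continuous monotone map from a reflexive Banach space into its dual, and let $\mathcal C$ be a closed convex set. Assume that, for some $v_0\in\mathcal C$, the quotient $\langle Av-Av_0,v-v_0\rangle/\|v-v_0\|$ tends to $+\infty$ as $\|v\|\to\infty$ in $\mathcal C$. Then there exists $v$ such that

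$$v\in\mathcal C,\qquad\langle Av,\varphi-v\rangle\ge0\quad\forall\varphi\in\mathcal C.\tag{1.6}$$

By (1.5) and the bound on $\|Au\|_{W'}$, this applies to every non-empty closed convex set $\mathcal C\subset W^{1,p}_0(F)$ with $F$ bounded.

Finally we recall Minty's argument.

**Lemma 1.2.** *If $u_j\rightharpoonup u$ in $W$ and $\langle Au_j,u_j-u\rangle\to0$, then $Au_j\rightharpoonup Au$ in $W'$.*

*Proof.* The sequence $(Au_j)$ is bounded. Let $f$ be the weak limit of a subsequence. From $\langle Au_j-Aw,u_j-w\rangle\ge0$ we get $\langle f-Aw,u-w\rangle\ge0$ for all $w\in W$. Take $w=u-tz$, divide by $t>0$, and let $t\to0$. This gives $\langle f-Au,z\rangle\ge0$ for all $z\in W$, so $f=Au$. ∎

## 2. Capacitary potentials and the max-min formula

In this section we define $C_A$ and prove (0.3). For bounded sets $E,F\subset\mathbf R^n$ we put

$$\mathcal H(E,F)=\{\varphi\in W_0^{1,p}(F):\varphi=1\text{ q.e. in }E\},$$

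$$\mathcal K(E,F)=\{\varphi\in W_0^{1,p}(F):\varphi\ge1_E\text{ q.e. in }\mathbf R^n\}.$$

The set $\mathcal H(E,F)$ is closed and convex, hence weakly closed. For each of its elements $\psi$ we have

$$\mathcal H(E,F)=\psi+W_0^{1,p}(F\setminus E).\tag{2.1}$$

**Definition 2.1.** The sets $E$ and $F$ are *compatible* if $\mathcal H(E,F)\ne\emptyset$. A *potential* of $E$ in $F$ is a function $v\in\mathcal H(E,F)$ such that

$$\langle Av,\varphi\rangle=\langle Av,v\rangle\qquad\forall\varphi\in\mathcal H(E,F).\tag{2.2}$$

By (2.1), condition (2.2) says that $Av$ vanishes on $W_0^{1,p}(F\setminus E)$. It is thus the weak form of (0.2) adopted in [5], Definition 3.5.

The first lemma provides the maximizer in (0.3).

**Lemma 2.2.** *If $E$ and $F$ are compatible, there is a potential $v$ of $E$ in $F$ such that $0\le v\le1$ and*

$$\langle Av,\varphi\rangle\ge\langle Av,v\rangle\quad\text{for all }\varphi\in W^{1,p}_0(F)\text{ with }\varphi\ge1\text{ q.e. in }E.\tag{2.3}$$

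*Proof.* Let $\mathcal C=\{\varphi\in\mathcal H(E,F):0\le\varphi\le1\}$. This set contains $T(\psi)$ for every $\psi\in\mathcal H(E,F)$, so (1.6) has a solution $v$. Given $\varphi$ as in (2.3) and $t>0$, put

$$v_t=T\big(v+t(\varphi-v)\big),\qquad G_t=\{0<v+t(\varphi-v)<1\}.$$

Then $v_t\in\mathcal C$. By (c), the gradient of $v_t-v$ equals $t(D\varphi-Dv)$ a.e. in $G_t$ and $-Dv$ a.e. in $G_t^c$. Since $\big(a(x,Dv),Dv\big)\ge0$, we obtain

$$0\le\frac1t\langle Av,v_t-v\rangle\le\int_{G_t}\big(a(x,Dv),D\varphi-Dv\big)\,dx.$$

As $t\to0$, we have $1_{G_t}\to1$ a.e. in $\{0<v<1\}$. Outside this set the integrand vanishes a.e., by (c) and (1.1). Dominated convergence gives (2.3).

If $\varphi\in\mathcal H(E,F)$, we may apply (2.3) to both $\varphi$ and $2v-\varphi$, which gives (2.2). ∎

The second lemma compares $Au$ and $Av$ for functions which need not solve any equation, and which are ordered only on $E$ and on $F^c$.

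**Lemma 2.3.** *Suppose that $E$ and $F$ are compatible, and that $u,v\in W$ satisfy $u\le v$ q.e. in $E$ and $u\ge v$ q.e. in $F^c$. Then for every $\varepsilon>0$ there is $\varphi\in\mathcal H(E,F)$, with $0\le\varphi\le1$, such that*

$$\langle Au,\varphi\rangle\le\langle Av,\varphi\rangle+\varepsilon.$$

*Proof.* Fix $\psi\in\mathcal H(E,F)$ and, for $t>0$, put

$$\varphi_t=T\big(\psi+t(v-u)\big),\qquad G_t=\{0<\psi+t(v-u)<1\}.$$

The hypotheses give $\varphi_t\in\mathcal H(E,F)$. Since $D\varphi_t=1_{G_t}\big(D\psi+t(Dv-Du)\big)$, condition (1.2) yields

$$\langle Av-Au,\varphi_t\rangle\ge\int_{G_t}\big(a(x,Dv)-a(x,Du),D\psi\big)\,dx.$$

As $t\to+\infty$, we have $1_{G_t}\to0$ a.e. in $\{u\ne v\}$. On $\{u=v\}$ the integrand vanishes a.e., because $Du=Dv$ a.e. there. By dominated convergence the integral tends to $0$, and we take $\varphi=\varphi_t$ with $t$ large. ∎

**Proposition 2.4.** *Any two potentials $u$ and $v$ of $E$ in $F$ satisfy $\langle Au,u\rangle=\langle Av,v\rangle$.*

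*Proof.* Lemma 2.3 and (2.2) give $\langle Au,u\rangle\le\langle Av,v\rangle+\varepsilon$ for every $\varepsilon>0$. The roles of $u$ and $v$ can be exchanged. ∎

**Definition 2.5.** If $E$ and $F$ are compatible, we put $C_A(E,F)=\langle Av,v\rangle$, where $v$ is a potential of $E$ in $F$. Otherwise we put $C_A(E,F)=+\infty$.

This is Definition 3.8 of [5]. Note that $C_A(E,F)\ge0$, and that $C_A(E,F)$ depends on $E$ and $F$ only through the class $\mathcal H(E,F)$.

**Theorem 2.6.** *For all bounded sets $E,F\subset\mathbf R^n$, with the convention $\inf\emptyset=+\infty$,*

$$C_A(E,F)=\max_{\substack{u\in W\\ 0\le u\le1}}\ \inf_{\varphi\in\mathcal K(E,F)}\langle Au,\varphi\rangle.\tag{2.4}$$

*Proof.* The truncation $T$ maps $\mathcal K(E,F)$ into $\mathcal H(E,F)$. So, if $E$ and $F$ are not compatible, then $\mathcal K(E,F)$ is empty and both sides equal $+\infty$.

Otherwise let $v$ be the potential of Lemma 2.2. For $u=v$ the infimum equals $\langle Av,v\rangle=C_A(E,F)$, by (2.3) and because $v\in\mathcal K(E,F)$. If $u\in W$ is any function with $0\le u\le1$, then $u\le1=v$ q.e. in $E$ and $u\ge0=v$ q.e. in $F^c$. The function $\varphi$ given by Lemma 2.3 belongs to $\mathcal H(E,F)\cap\mathcal K(E,F)$, and by (2.2)

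$$\langle Au,\varphi\rangle\le\langle Av,\varphi\rangle+\varepsilon=C_A(E,F)+\varepsilon.$$

As $\varepsilon$ is arbitrary, the infimum does not exceed $C_A(E,F)$. ∎

## 3. Monotonicity and limits along monotone sequences

Monotonicity in both variables can be read off from (2.4).

**Theorem 3.1.** *If $E_1\subset E_2$ and $F_1\supset F_2$ are bounded sets, then $C_A(E_1,F_1)\le C_A(E_2,F_2)$.*

*Proof.* Apply (2.4), observing that $\mathcal K(E_2,F_2)\subset\mathcal K(E_1,F_1)$. ∎

Both continuity theorems rest on the following lemma.

**Lemma 3.2.** *Let $E,F,E_j,F_j$ be bounded sets and let $u_j$ be a potential of $E_j$ in $F_j$. Suppose that $u_j\rightharpoonup u\in\mathcal H(E,F)$, and that every $\varphi\in\mathcal H(E,F)$ is the strong limit of functions $\varphi_j\in\mathcal H(E_j,F_j)$. Then $C_A(E_j,F_j)\to C_A(E,F)$.*

*Proof.* Choose $w_j\in\mathcal H(E_j,F_j)$ converging strongly to $u$. By (2.2) and the boundedness of $(Au_j)$,

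$$\langle Au_j,u_j-u\rangle=\langle Au_j,w_j-u\rangle\to0.$$

Hence $Au_j\rightharpoonup Au$ by Lemma 1.2. For every $\varphi\in\mathcal H(E,F)$ it follows that

$$C_A(E_j,F_j)=\langle Au_j,\varphi_j\rangle\to\langle Au,\varphi\rangle.$$

The left-hand side does not depend on $\varphi$. Therefore $u$ is a potential of $E$ in $F$, and the limit is $C_A(E,F)$. ∎

When the classes $\mathcal H(E_j,F_j)$ decrease, no assumption on the sets is needed.

**Theorem 3.3.** *Let $(E_j)$ be an increasing sequence of sets with bounded union $E$, and let $(F_j)$ be a decreasing sequence of bounded sets with intersection $F$. Then*

$$C_A(E,F)=\lim_{j\to\infty}C_A(E_j,F_j)=\sup_jC_A(E_j,F_j).$$

*Proof.* By Theorem 3.1 the sequence $C_A(E_j,F_j)$ increases and does not exceed $C_A(E,F)$. We may therefore assume that it is bounded, and we may pass to subsequences. Let $u_j$ be a potential of $E_j$ in $F_j$. By (1.5), applied in $F_1$, a subsequence converges weakly to some $u\in W$. The classes $\mathcal H(E_j,F_j)$ are weakly closed and decrease to $\mathcal H(E,F)$, so $u\in\mathcal H(E,F)$. Lemma 3.2 applies with $\varphi_j=\varphi$. ∎

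When these classes increase, the approximating functions are supplied by Lemma 1.1.

**Theorem 3.4.** *Let $E$ and $F$ be bounded.*

(i) *If $E$ is the intersection of a decreasing sequence of bounded quasi closed sets $E_j$, and $E_1$ and $F$ are compatible, then $C_A(E,F)=\lim_jC_A(E_j,F)=\inf_jC_A(E_j,F)$.*

(ii) *If $F$ is the union of an increasing sequence of quasi open sets $F_j$, and $E$ and $F_1$ are compatible, then $C_A(E,F)=\lim_jC_A(E,F_j)=\inf_jC_A(E,F_j)$.*

*Proof.* Put $F_j=F$ and $U_j=E_j^c$ in case (i), and $E_j=E$ and $U_j=F_j$ in case (ii). In both cases the quasi open sets $U_j$ increase and cover $B=F\setminus E$, and $F_j\setminus E_j=B\cap U_j$. Fix $\psi\in\mathcal H(E_1,F_1)$. By (2.1),

$$\mathcal H(E_j,F_j)=\psi+W_0^{1,p}(B\cap U_j)\subset\psi+W_0^{1,p}(B)=\mathcal H(E,F).$$

By Lemma 1.1, every $\varphi\in\mathcal H(E,F)$ is thus the strong limit of functions $\varphi_j\in\mathcal H(E_j,F_j)$.

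The numbers $C_A(E_j,F_j)$ are finite, and they decrease by Theorem 3.1. By (1.5), a subsequence of the corresponding potentials converges weakly, and its limit lies in $\mathcal H(E,F)$. Lemma 3.2 gives the result. ∎

## 4. Subadditivity and approximation by compact and open sets

Subadditivity follows from the linearity of (2.4) in $\varphi$.

**Theorem 4.1.** *If $E$, $F$, and $E_j$, $j\ge1$, are bounded sets with $E\subset\bigcup_jE_j$, then*

$$C_A(E,F)\le\sum_{j=1}^\infty C_A(E_j,F).$$

*Proof.* We may assume that the sum is finite, so that each $\mathcal K(E_j,F)$ is non-empty. Put $B_k=E\cap(E_1\cup\dots\cup E_k)$. If $\varphi_j\in\mathcal K(E_j,F)$, then $\varphi_1+\dots+\varphi_k\in\mathcal K(B_k,F)$. For every $u\in W$ with $0\le u\le1$ we therefore have, by (2.4),

$$\inf_{\varphi\in\mathcal K(B_k,F)}\langle Au,\varphi\rangle\le\sum_{j=1}^k\ \inf_{\varphi\in\mathcal K(E_j,F)}\langle Au,\varphi\rangle\le\sum_{j=1}^kC_A(E_j,F).$$

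Taking the maximum over $u$ gives $C_A(B_k,F)\le\sum_{j\le k}C_A(E_j,F)$. Since the sets $B_k$ increase to $E$, we conclude by Theorem 3.3. ∎

The approximation theorem is a consequence of Theorem 3.3 and of the separability of $W$.

**Theorem 4.2.** *For all bounded Borel sets $E$ and $F$,*

$$C_A(E,F)=\sup\{C_A(K,U):K\subset E\text{ compact},\ U\supset F\text{ bounded and open}\}.$$

*Proof.* We first show that $\mathcal H(E,F)$ is the intersection of the classes $\mathcal H(K,U)$. It is clearly contained in each of them. Conversely, let $\varphi$ belong to all of them. Then every compact subset of $E\cap\{\varphi\ne1\}$ is null. Every compact subset $K'$ of $F^c\cap\{\varphi\ne0\}$ is null too, as we see by taking $U=\Omega\setminus K'$, with $\Omega$ an open ball containing $F$. By fact (a) of Section 1 both Borel sets are null, so $\varphi\in\mathcal H(E,F)$.

The classes $\mathcal H(K,U)$ are closed in the separable space $W$. By Lindelöf's theorem, countably many of them, say $\mathcal H(K_j,U_j)$, already have intersection $\mathcal H(E,F)$. Taking finite unions and intersections, we may suppose that $(K_j)$ increases and $(U_j)$ decreases. The sets $E'=\bigcup_jK_j$ and $F'=\bigcap_jU_j$ satisfy $\mathcal H(E',F')=\mathcal H(E,F)$. Hence, by Theorem 3.3,

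$$C_A(E,F)=C_A(E',F')=\sup_jC_A(K_j,U_j).$$

Since $C_A(K,U)\le C_A(E,F)$ for all admissible pairs by Theorem 3.1, the proof is complete. ∎

**Remark 4.3.** The same proof works with one of the two sets kept fixed, and that set need not be Borel. Thus $C_A(E,F)=\sup_KC_A(K,F)$ whenever $E$ is Borel, and $C_A(E,F)=\sup_UC_A(E,U)$ whenever $F$ is Borel.

## 5. Dependence on the boundary value

In this section $E$ and $F$ are fixed compatible bounded sets, and $\psi\in\mathcal H(E,F)$.

**Definition 5.1.** A *potential at level* $s\in\mathbf R$ is a function $u\in s\psi+W_0^{1,p}(F\setminus E)$ such that $Au$ vanishes on $W_0^{1,p}(F\setminus E)$. For such a function we put $C_A(E,F,s)=\langle Au,u\rangle$.

Potentials at level $s$ exist by (1.6), applied with $\mathcal C=s\psi+W_0^{1,p}(F\setminus E)$. Each of them satisfies

$$\langle Au,\varphi\rangle=\langle Au,\psi\rangle\quad\forall\varphi\in\mathcal H(E,F),\qquad\langle Au,u\rangle=s\,\langle Au,\psi\rangle.\tag{5.1}$$

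**Theorem 5.2.** *The number $h(s)=\langle Au,\psi\rangle$ is the same for all potentials $u$ at level $s$, so that $C_A(E,F,s)=s\,h(s)$ is well defined. The function $h$ is increasing and continuous on $\mathbf R$, and $h(0)=0$.*

*Proof.* Let $u$ and $v$ be potentials at levels $s\le s'$. Lemma 2.3 and (5.1) give $\langle Au,\psi\rangle\le\langle Av,\psi\rangle$. Hence $h$ is well defined (take $s=s'$) and increasing. As $0$ is a potential at level $0$, we have $h(0)=0$.

Now let $s_j\to s$ and let $u_j$ be a potential at level $s_j$. Since $h$ is monotone, the numbers $h(s_j)$ and $\langle Au_j,u_j\rangle=s_jh(s_j)$ are bounded. By (1.5), every subsequence of $(u_j)$ has a further subsequence converging weakly to some $u\in s\psi+W_0^{1,p}(F\setminus E)$. Along it

$$\langle Au_j,u_j-u\rangle=(s_j-s)\,h(s_j)\to0,$$

so $Au_j\rightharpoonup Au$ by Lemma 1.2. Therefore $u$ is a potential at level $s$, and $h(s_j)=\langle Au_j,\psi\rangle\to\langle Au,\psi\rangle=h(s)$. As the first subsequence was arbitrary, the whole sequence $h(s_j)$ converges to $h(s)$. ∎

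## References

[1] BEDFORD E., TAYLOR B.A.: A new capacity for plurisubharmonic functions. *Acta Math.* **149** (1982), 1-40.

[2] BREZIS H., STRAUSS W.A.: Semi-linear second-order elliptic equations in $L^1$. *J. Math. Soc. Japan* **25** (1973), 565-590.

[3] CASADO-DÍAZ J.: The capacity for pseudomonotone operators. *Potential Anal.* **14** (2001), 73-91.

[4] DAL MASO G., GARRONI A.: Capacity theory for non-symmetric elliptic operators. Preprint SISSA, Trieste, 1993.

[5] DAL MASO G., SKRYPNIK I.V.: Capacity theory for monotone operators. *Potential Anal.* **7** (1997), 765-803. Statement numbers refer to arXiv:funct-an/9501005.

[6] DAL MASO G., SKRYPNIK I.V.: A monotonicity approach to nonlinear Dirichlet problems in perforated domains. arXiv:math/0010232, 2000.

[7] FUGLEDE B.: The quasi topology associated with a countably subadditive set function. *Ann. Inst. Fourier (Grenoble)* **21** (1971), no. 1, 123-169.

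[8] HEINONEN J., KILPELÄINEN T., MARTIO O.: Nonlinear Potential Theory of Degenerate Elliptic Equations. Clarendon Press, Oxford, 1993.

[9] KINDERLEHRER D., STAMPACCHIA G.: An Introduction to Variational Inequalities and Their Applications. Academic Press, New York, 1980.

[10] LANDIM C.: Variational formulae for the capacity induced by second-order elliptic differential operators. arXiv:1712.03528, 2017.

[11] MINTY G.J.: Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* **29** (1962), 341-346.

[12] MOSCO U.: Convergence of convex sets and of solutions of variational inequalities. *Adv. Math.* **3** (1969), 510-585.

[13] STAMPACCHIA G.: Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus. *Ann. Inst. Fourier (Grenoble)* **15** (1965), 189-258.

[14] TRUDINGER N.S., WANG X.-J.: On the weak continuity of elliptic operators and applications to potential theory. *Amer. J. Math.* **124** (2002), 369-410.
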